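\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Capacity Transfers as Placeholder Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Institutions that reserve slots often pass the capacity of a vacant slot to a slot with different priorities. \emph{Avataneo and Turhan} (2021) model this practice by \emph{slot-specific priorities with capacity transfers} (SSPwCT). Using the theory of hidden substitutes, they prove that the \emph{cumulative offer mechanism} (COM) is \emph{stable} and \emph{strategy-proof}. We give a short proof from first principles. Each transfer is replaced by a \emph{placeholder} agent, who has the lowest acceptable priority at the slot that gives the capacity and the highest priority at the slot that receives it. The COM then becomes one-to-one deferred acceptance, and strategy-proofness follows by counting. The proof uses no completion, no substitutability condition, and no law of aggregate demand. It also yields respect for improvements and the comparative statics for transfers and capacity.

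\bigskip
\noindent\textbf{JEL classification:} C78, D47

\noindent\textbf{Keywords:} Market design, matching with contracts, capacity transfers, deferred acceptance
\end{abstract}

\section{Introduction}

In the model of \emph{Kominers and Sönmez} (2016), an institution fills its slots one after another, and every slot ranks contracts in its own way. Their analysis treats each slot as a separate participant in a one-to-one \emph{agent-slot market}, where classical matching theory applies.

In some applications, whether one slot is available depends on what happens at another. At technical universities in India, for instance, seats reserved for Other Backward Classes become open seats when they are left vacant. \emph{Avataneo and Turhan} (2021) capture such policies by pairing each \emph{original} slot with a \emph{shadow} slot that can be used only if the original stays empty. Their main theorem states that, under the resulting SSPwCT choice rules, the COM is stable and strategy-proof.

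They remark that transfers rule out an agent-slot market, and so they take a longer route. They construct a completion of each choice rule. By separate inductions, they verify that it satisfies the irrelevance of rejected contracts, substitutability, and the law of aggregate demand. They then apply the theory of \emph{Hatfield and Kominers} (2019), which builds on the stability and incentive theorems of \emph{Hatfield and Milgrom} (2005).

In this paper, we show that the agent-slot market is available after all, once we add one artificial agent per transfer. This \emph{placeholder} starts in the original slot, where any acceptable contract displaces her. When displaced, she moves to the shadow slot, where she outranks everyone. The shadow slot is thus open to real agents exactly when the original slot has no real occupant, which is the transfer rule.

The proof has two steps. First, every run of the COM is a run of one-to-one deferred acceptance in the market with placeholders (Proposition 1). Second, a pigeonhole argument compares any two runs of deferred acceptance (Proposition 2). The main theorem follows (Theorem 1), and no outside result is used, not even the strategy-proofness of deferred acceptance. We also include short proofs that no other mechanism is stable and strategy-proof (Proposition 3), that the COM respects improvements (Theorem 2), and that additional transfers or slots harm no agent (Theorem 3).

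\subsection*{Related Literature}

The model and the theorems are those of \emph{Avataneo and Turhan} (2021); our contribution is the proof. Capacity transfers go back to \emph{Westkamp} (2013) and to the reversions of \emph{Roth and Peranson} (1999). \emph{Hatfield et al.} (2017) study related rules with flexible allotments. \emph{Aygün and Turhan} (2020) obtain stability and strategy-proofness for a wider family of sequential rules by checking the three conditions of \emph{Hatfield et al.} (2021). The paper that replaces it, \emph{Aygün and Turhan} (2023), proceeds through completions. Both proofs verify properties of choice rules and then call on a general theorem. Ours needs neither stage, although it does not cover their wider family.

The agent-slot market, and its equivalence with the COM when there are no transfers, are due to \emph{Kominers and Sönmez} (2016). What we add is the encoding of transfers by placeholders, of which we know no earlier use. It is similar in spirit to the endowed assignment valuations of \emph{Hatfield and Milgrom} (2005), where an institution starts with workers of its own.

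Deferred acceptance is due to \emph{Gale and Shapley} (1962), and its strategy-proofness to \emph{Dubins and Freedman} (1981) and \emph{Roth} (1982). Proposition 2 is a form of the blocking lemma in \emph{Gale and Sotomayor} (1985). The ideas of examining a last event in the algorithm, and of deriving incentive properties from such a lemma, come from there. We arrange the argument so that it has a single case.

Finally, Proposition 3 is a special case of the uniqueness theorem of \emph{Hirata and Kasuya} (2017), and we follow their minimal-counterexample method. Respect for improvements originates with \emph{Balinski and Sönmez} (1999). In Theorem 3 we borrow from \emph{Kominers} (2020) the device of viewing a missing slot as one that accepts nothing.

\section{Matching with Contracts Framework}

The sets of \emph{agents} $\mathcal I$, \emph{branches} $\mathcal B$, and \emph{contracts} $\mathcal X$ are finite. A contract $x$ names an agent $\mathbf i(x)$ and a branch $\mathbf b(x)$, and several contracts may name the same pair. For $X\subseteq\mathcal X$, we write $X_i$ and $X_b$ for the contracts in $X$ that name $i$ and $b$, and $\mathbf i(X)$ for the agents named in $X$.

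Agent $i$ has a strict preference $P_i$ over $\mathcal X_i\cup\{\emptyset\}$. Contracts above $\emptyset$ are \emph{acceptable}, and $C^i(X)$ consists of her best acceptable contract in $X_i$, if there is one. Branch $b$ has a capacity $n_b\geq1$ and a choice rule $C^b$.

An outcome $Z\subseteq\mathcal X$ is \emph{feasible} if $|Z_i|\le1$ and $|Z_b|\le n_b$ for all $i$ and $b$. It is \textbf{stable} if, in addition,
\begin{enumerate}
\item it is \emph{individually rational}: $C^i(Z)=Z_i$ and $C^b(Z)=Z_b$ for all $i$ and $b$; and
\item it is \emph{unblocked}: no branch $b$ and set $Y\subseteq\mathcal X$ satisfy both $C^b(Z\cup Y)=Y_b\neq Z_b$ and $C^i(Z\cup Y)=Y_i$ for all $i\in\mathbf i(Y)$.
\end{enumerate}

\subsection{SSPwCT Choice Rules}

Branch $b$ has $n_b$ \textbf{original} slots, some of which are designated \emph{transferable}. Each transferable slot has its own \textbf{shadow} slot. A \emph{precedence order} ranks all the slots of $b$ and puts each shadow slot somewhere after its original.\footnote{\emph{Avataneo and Turhan} (2021) give non-transferable slots a shadow as well. Those shadows are never active, so we omit them. Every order generated by their location vectors is a precedence order in our sense.} Each slot $s$ has a strict priority order $\Pi^s$ over $\mathcal X_b\cup\{\emptyset\}$, and finds the contracts above $\emptyset$ \emph{acceptable}.

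To compute $C^b(X)$, go through the slots in order of precedence.
\begin{itemize}
\item An original slot is always \emph{active}. A shadow slot is active if and only if its original was assigned nothing.
\item An active slot is assigned its best acceptable contract, if any, among the contracts in $X_b$ whose agents were not placed at earlier slots. An inactive slot is assigned nothing.
\end{itemize}
The set of assigned contracts is $C^b(X)$. An original slot and its shadow are never both filled, so $|C^b(X)|\le n_b$.

\subsection*{The Agent-Slot Market with Placeholders}

For each transferable slot $o$, with shadow $e$, create a \textbf{placeholder} agent with a single contract $d$. Insert $d$ into the priority orders of these two slots:
\[
\text{$o$ ranks $d$ immediately above $\emptyset$,}\qquad\text{and}\qquad\text{$e$ ranks $d$ first.}
\]
The agents in $\mathcal I$ and the contracts in $\mathcal X$ are called \emph{real}. In this market every slot, original or shadow, has a fixed capacity of one.

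An \emph{application} is a pair $(x,s)$ of a contract and a slot. Every agent has a \emph{list} of applications.
\begin{itemize}
\item The placeholder's list is $(d,o),(d,e)$.
\item A real agent takes her acceptable contracts from best to worst. She pairs each contract $x$ with all the slots of $\mathbf b(x)$, in order of precedence, before going on to the next contract.
\end{itemize}

At each step of \textbf{deferred acceptance} (DA), some agent who is not held and has not exhausted her list makes her next application. The slot holds the best acceptable contract that it has received so far and rejects the rest. A \emph{run} continues until no agent can apply. Each step rejects at most one application, and no agent is ever held at two slots at once.

\begin{example}
A branch has slots $o,o',e$, in this order, where $e$ is the shadow of $o$. Contracts $x,y,z$ belong to three different agents. Slot $o$ accepts only $x$, while $o'$ and $e$ accept only $y$ and $z$, and prefer $y$. DA ends as follows:
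\[
\begin{array}{c|ccc|c}
\text{contracts submitted} & o & o' & e & \text{real contracts held}\\\hline
\{y,z\} & d & y & z & \{y,z\}\\
\{x,y,z\} & x & y & d & \{x,y\}
\end{array}
\]
In both rows the last column is the SSPwCT choice. When $x$ arrives, it pushes the placeholder from $o$ to $e$, where she displaces $z$.
\end{example}

\subsection{Cumulative Offer Mechanism}

A \emph{mechanism} selects an outcome for each preference profile. It is \emph{stable} if that outcome is always stable. It is \emph{strategy-proof} if no agent can ever obtain an assignment she strictly prefers by changing only her own report.

The COM keeps a set $A$ of offers, which is initially empty. At all times, branch $b$ \emph{holds} $C^b(A)$. At each step, some agent who has no held contract, but has an acceptable contract outside $A$, adds her best such contract to $A$. When no agent can do so, the outcome is $\bigcup_b C^b(A)$.

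\begin{prop}
For every run of the COM, there is a run of DA that ends with the same real contracts held.
\end{prop}

Now consider two runs of DA with the same agents, slots, and priorities, but possibly different lists. Call an application \emph{winning} if it is held at the end of the second run. Let $M$ be the set of agents, real or not, who have a winning application that is rejected during the first run.

\begin{prop}
If every agent outside $M$ has the same list in both runs, then $M$ is empty.
\end{prop}

An agent who gained by lying in the second run would belong to $M$, and hers would be the only list to change. This gives the incentive part of the main theorem.

\begin{thm}
For any profile of SSPwCT choice rules, the outcome of the COM does not depend on the order of offers, and the COM is stable and strategy-proof. Moreover, no group of agents can misreport in a way that makes all of its members strictly better off.
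\end{thm}

The introduction of \emph{Avataneo and Turhan} (2021) also asserts uniqueness, so we prove that as well.

\begin{prop}
For any profile of SSPwCT choice rules, every stable and strategy-proof mechanism coincides with the COM.
\end{prop}

\section{Respecting Improvements}

An agent should not lose by being ranked higher. Fix the slots, the precedence orders, and the transfers.

\begin{defn}
A priority profile $\overline\Pi$ is an \emph{improvement} over $\Pi$ for agent $i$ if it differs from $\Pi$ only by raising contracts of $i$. Formally, at every slot $s$, whenever $x$ is a contract of $i$ and each of $y,z$ is either $\emptyset$ or a contract of another agent,
\begin{enumerate}
\item $x\,\Pi^s\,y$ implies $x\,\overline\Pi^s\,y$; and
\item $y\,\Pi^s\,z$ if and only if $y\,\overline\Pi^s\,z$.\footnote{\emph{Avataneo and Turhan} (2021) do not list $\emptyset$ in the second condition, but their verbal description moves only the contracts of $i$. Including $\emptyset$ is necessary: making a rival acceptable at an original slot can close the shadow slot that $i$ occupies.}
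\end{enumerate}
\end{defn}

\begin{thm}
If $\overline\Pi$ is an improvement over $\Pi$ for $i$, then at every preference profile $i$ weakly prefers the COM outcome under $\overline\Pi$ to the one under $\Pi$.
\end{thm}

\section{Comparative Statics}

Allowing a transfer adds a shadow slot, and expanding capacity adds an original slot. One argument handles both changes, and gives Theorems 3 and 4 of \emph{Avataneo and Turhan} (2021).

\begin{thm}
Suppose that a branch makes more of its original slots transferable, or acquires a new original slot, and nothing else changes. Then every agent weakly prefers the new COM outcome to the old one.
\end{thm}

\section{Conclusions}

A capacity transfer between two slots acts like one more applicant, whose list has two entries. Hence the COM under SSPwCT choice rules is one-to-one deferred acceptance, and its main properties have elementary proofs. In practice, this means that a clearinghouse that already runs deferred acceptance slot by slot can implement these transfers by adding placeholders to its input.

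\section*{Appendices}

\paragraph*{Proof of Proposition 1.}
Call a state of DA \emph{settled} if every placeholder is held, and every real contract submitted so far is either held or has been rejected by all the slots of its branch. Let $A$ be the set of real contracts submitted so far.

\emph{Claim: in a settled state, each slot $s$ of branch $b$ holds the real contract assigned to it in the computation of $C^b(A)$, and holds no real contract if none is assigned.}

Assume this for the slots that precede $s$, and let $H$ be the set of real contracts they hold. If $s$ is inactive, its original holds a real contract. The placeholder is therefore at $s$, as required.

If $s$ is active, no placeholder keeps an acceptable real contract out of it. Indeed, an original slot ranks its placeholder below all such contracts, and the placeholder of an active shadow slot is still at the original. Since the state is settled, the real contracts that $s$ has received are exactly those in $A_b\setminus H$. So $s$ holds the best acceptable one, $x$, if there is any. No agent is held twice, so $\mathbf i(x)\notin\mathbf i(H)$. Thus $x$ is also best among the contracts in $A_b$ of agents outside $\mathbf i(H)$, and $C^b$ assigns it to $s$. If there is no such $x$, then $C^b$ assigns nothing to $s$. This proves the claim.

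Start DA by letting every placeholder apply to her original slot. This state is settled, with $A=\emptyset$. Suppose DA is in a settled state with the same set $A$ as the COM, and the next offer in the COM is $x$. By the claim, $\mathbf i(x)$ is not held in DA, so her next application submits $x$ to the first slot of $\mathbf b(x)$. Let her make it. Then, as long as a contract has just been rejected and has a further slot to try, submit it there. This ends in a settled state with the set $A\cup\{x\}$. When the COM stops, every agent who is not held has exhausted her list, so DA stops too. By the claim, the same real contracts are held. \qed

\paragraph*{Proof of Proposition 2.}
Suppose that $M$ is not empty. The winning applications of its members go to $|M|$ distinct slots. Pause the first run just after the last of these applications is rejected. Each of the $|M|$ slots has rejected its winning contract, which it finds acceptable, so each now holds a better contract. The member of $M$ who has just been rejected is held nowhere. Hence one of these slots holds an application $a$ of an agent $j\notin M$.

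In the second run $j$ never makes application $a$, because that slot ends with a worse contract. Her list is the same in both runs, so she must end the second run held at an application $a'$ that precedes $a$. In the first run she reached $a$, so $a'$ was rejected. Thus $j\in M$, a contradiction. \qed

\paragraph*{Proof of Theorem 1.}
\emph{Stability.} Let a run of the COM end with offers $A$ and outcome $Z$. By Proposition 1, no agent has two contracts in $Z$, so $Z$ is feasible. Deleting contracts that no slot is assigned changes no step in the computation of $C^b$. Therefore
\begin{equation}
C^b(X)=Z_b\qquad\text{whenever } Z\subseteq X\subseteq A.
\end{equation}
Agents offer only acceptable contracts, so (1) with $X=Z$ gives individual rationality. Each agent has offered every contract that she weakly prefers to her assignment. A blocking set $Y$ would thus lie in $A$. But then (1) gives $C^b(Z\cup Y)=Z_b$ for every $b$, so $Y$ does not block.

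\emph{Incentives.} Take a first run of the COM at the true profile $P$ and a second run at any profile $P'$. Regard both as runs of DA, by Proposition 1. In the first run, an agent is rejected on every application whose contract she strictly prefers to her final assignment. Hence
\begin{equation}
\text{every real agent who strictly prefers the second outcome belongs to $M$.}
\end{equation}
Suppose that every agent with $P'_i\neq P_i$ strictly prefers the second outcome. Then all agents outside $M$ have unchanged lists, so $M$ is empty by Proposition 2. By (2), nobody strictly prefers the second outcome. This rules out profitable misreports by individuals and by groups. Taking $P'=P$, and then exchanging the two runs, shows that the order of offers does not matter. \qed

\paragraph*{Proof of Proposition 3.}
Suppose that a stable and strategy-proof mechanism differs from the COM. Among the profiles at which they differ, choose $P$ with the fewest acceptable contracts in total. Let $W$ be that mechanism's outcome at $P$, and let $Z$ and $A$ be the outcome and the offers of the COM.

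Take an agent $i$ with $W_i\neq Z_i$. The better of these two assignments is an acceptable contract $x$. Let $P'_i$ declare only $x$ acceptable. At $(P'_i,P_{-i})$, the mechanism that gave her $x$ still does so, or else she would gain there by reporting $P_i$. The other mechanism still does not, or else she would gain at $P$ by reporting $P'_i$. So the mechanisms still differ, and by minimality $x$ is her only acceptable contract under $P_i$.

Thus every agent either has $W_i=Z_i$ or has a single acceptable contract, which she offers in the COM. It follows that $W\subseteq A$, and that $C^i(W\cup Z)=Z_i$ for all $i\in\mathbf i(Z)$. By (1), $C^b(W\cup Z)=Z_b$ for all $b$. Hence $Z$ blocks $W$ at any branch with $Z_b\neq W_b$, a contradiction. \qed

\paragraph*{Proof of Theorem 2.}
The proof of Proposition 2 compares priorities across the runs only twice. It uses that the winning contracts of $M$ are acceptable to their slots in the first run, and that $a$ beats its slot's winning contract in the second. So the proposition also holds for runs with different priorities, provided that:
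\begin{itemize}
\item[$(*)$] If $(x,s)$ is the winning application of a member of $M$, $y$ is $\emptyset$ or a contract of an agent outside $M$, and $s$ ranks $y$ above $x$ in the first run, then $s$ ranks $y$ above $x$ in the second run.
\end{itemize}

Let the first run use $\overline\Pi$ and the second use $\Pi$. All lists are the same in both. Placeholder contracts are inserted either first or immediately above $\emptyset$, so both conditions of Definition 1 continue to hold when they are included. Suppose that $i$ strictly prefers the second outcome. Then $i\in M$ by (2), so $y$ in $(*)$ is not a contract of $i$. Now $(*)$ follows from condition 1 if $x$ is a contract of $i$, and from condition 2 otherwise. Hence $M$ is empty, a contradiction. \qed

\paragraph*{Proof of Theorem 3.}
It suffices to add one slot $s$ at a time, where $s$ is either a non-transferable original slot or the shadow of an existing slot. The old choice rule is the same as the new one with $s$ finding every real contract unacceptable. Let the first run take place in the new market, and the second in the old market written in this way. The lists are the same in both runs, and priorities differ only at $s$.

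At the end of the second run, $s$ holds nothing or, if it is a shadow slot, possibly its placeholder. A shadow slot never rejects its placeholder. So no member of $M$ has her winning application at $s$, and $(*)$ holds. Hence $M$ is empty, and by (2) nobody strictly prefers the old outcome. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Avataneo, M. and B. Turhan (2021). Slot-specific priorities with capacity transfers. \emph{Games and Economic Behavior} 129, 536--548. We refer to the text and numbering of arXiv:2004.13265 (September 2020).

Aygün, O. and B. Turhan (2020). Matching with generalized lexicographic choice rules. arXiv:2004.13261.

Aygün, O. and B. Turhan (2023). Matching with generalized sequential choice rules. arXiv:2310.02660.

Balinski, M. and T. Sönmez (1999). A tale of two mechanisms: student placement. \emph{Journal of Economic Theory} 84, 73--94.

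Dubins, L. E. and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.

Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Gale, D. and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 223--232.

Hatfield, J. W. and S. D. Kominers (2019). Hidden substitutes. Working paper.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2017). Stable and strategy-proof matching with flexible allotments. \emph{American Economic Review} 107(5), 214--219.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88, 1457--1502.

Hatfield, J. W. and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95, 913--935.

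Hirata, D. and Y. Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory} 168, 27--43.

Kominers, S. D. (2020). Respect for improvements and comparative statics in matching markets. Working paper.

Kominers, S. D. and T. Sönmez (2016). Matching with slot-specific priorities: theory. \emph{Theoretical Economics} 11, 683--710.

Roth, A. E. (1982). The economics of matching: stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.

Roth, A. E. and E. Peranson (1999). The redesign of the matching market for American physicians: some engineering aspects of economic design. \emph{American Economic Review} 89, 748--780.

Westkamp, A. (2013). An analysis of the German university admissions system. \emph{Economic Theory} 53, 561--589.

\endgroup
\end{document}
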